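\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}

\title[Rigidity of large deviations and the fluctuation theorem]{Periodic random walks, ratchets and hyperbolic maps: rigidity of large deviations and a converse of the fluctuation theorem}
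\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The position of a molecular motor, the currents of a finite Markov chain and the Birkhoff sums of a hyperbolic map satisfy large deviation principles. We prove that the rate function determines their trajectories up to an error $o(\log t)$. Two such processes with the same rate function can be coupled at distance $o(\log t)$, while two processes with different rate functions separate at least logarithmically in every coupling. We deduce a converse of the Gallavotti--Cohen fluctuation theorem for finite Markov chains, Brownian ratchets and Anosov maps. For Markov random walks on graphs with a one dimensional period the results are exact. The coupling stays bounded, and the Gallavotti--Cohen symmetry holds if and only if the walk is the projection of another periodic walk which satisfies detailed balance under a constant force, up to an involution of its states.
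\end{abstract}

\maketitle

\section{Introduction}

A molecular motor moving along a filament is usually described in one of two ways. It is either a Brownian ratchet, that is, a diffusion in a periodic force field which switches at random times, or a continuous time random walk on a periodic graph. In both descriptions the displacement $S_t$ satisfies a large deviation principle (LDP), $\bbP(S_t\approx wt)\approx e^{-tI(w)}$. The same is true for the time--integrated currents of a finite Markov chain and for the Birkhoff sums of a hyperbolic map. One of the few general facts about $I$ out of equilibrium is the fluctuation theorem \cite{GC,Ku,LS,Ma}. If $\Delta\cdot S_t$ is, up to boundary terms, the entropy production associated with a time reversal, then
\begin{equation}\label{GC}
I(-w)=I(w)+\Delta\cdot w\qquad\text{for all }w\,.
\end{equation}
We call \eqref{GC} the Gallavotti--Cohen (GC) symmetry.

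The position of a motor is in general not its entropy production, and it may or may not satisfy \eqref{GC} \cite{LLM,LM}. Faggionato and Silvestri \cite{FS1,FS2} studied this question on quasi 1d lattices, in which consecutive cells share a single vertex. There the symmetry is equivalent to the independence of the direction and the duration of a step between shared vertices. It holds for all rates on a special class of lattices, and only for a null set of rates on the others. Barato, Chetrite, Hinrichsen and Mukamel \cite{BCHM} found further symmetric currents which differ from the entropy production, and explained them by reversing suitable groups of trajectories. Barato and Chetrite \cite{BC} gave a necessary condition for the symmetry of the whole tilted spectrum, and noted that it is far from sufficient. These works leave open the converse of the fluctuation theorem. Does the GC symmetry, which is a statement about exponential rates, always come from a symmetry of the trajectories?

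We answer this question by solving a more general one: what does the rate function say about the trajectories? Our main result (Theorem \ref{main}) is that it determines them up to $o(\log t)$. Two processes with the same rate function can be constructed on one probability space so that their distance is $o(\log t)$. This holds in any dimension for finite Markov chains, Brownian ratchets and Gibbs measures, and the two processes need not be of the same type.

The scale $\log t$ is the critical one. B\'artfai \cite{Ba} showed that a sum of i.i.d.\ variables with exponential moments, observed with errors $o(\log t)$, determines the law of its summands. The reason is that the rate function can be read from one trajectory through the Erd\H{o}s--R\'enyi law \cite{ER}; see \cite{DN} for dynamical systems. For i.i.d.\ sums there is no converse to prove, since the rate function determines the law. For dependent sums it does not. Strong approximation theorems compare such sums with a Brownian motion, with error $O(\log t)$ for Markov chains \cite{KMT,MR} and a power of $\log t$ for hyperbolic systems \cite{CDKM}. By the Erd\H{o}s--R\'enyi law, such a comparison cannot reach $o(\log t)$ unless $I$ is quadratic. We know of no earlier general result below the logarithmic scale.

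The converse of the fluctuation theorem follows (Theorem \ref{converse}). The GC symmetry holds exactly when the process driven backwards can be coupled with the mirror image of the original one. In the setting of Gallavotti and Cohen, it holds exactly when an Anosov map and its inverse contract volumes in the same way, up to $o(\log t)$ (Corollary \ref{anosov}).

For Markov random walks on graphs with a one dimensional period we remove the error. Equal rate functions give a coupling at bounded distance (Theorem \ref{bounded}). Moreover, the GC symmetry holds if and only if one can add a hidden variable with finitely many values so that $\Delta S_t$ becomes the entropy production for a time reversal (Theorem \ref{balance}). In this class, therefore, every GC symmetry is an instance of the fluctuation theorem. This is new also on the lattices of \cite{FS1}, where it characterizes the exceptional rates.

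We end with some comments on the proofs. Dependent sums are usually coupled by cutting them into blocks separated by gaps. The gaps are too long for our purpose, and the errors made in different blocks add up. We instead remove independent blocks from the process one at a time, without gaps, in such a way that the errors telescope. Two facts make this possible. A spectral identity matches the endpoints of two consecutive blocks. An elementary consequence of Strassen's theorem \cite{St} matches the paths between the endpoints, using only the LDP. Preserving a conditional law at each step is the idea behind intertwining \cite{RP,DF}, and auxiliary noise is used in a related way in \cite{Go}.

The exact results rest on a positive solution of a matrix equation $AF=FB$ over Laurent polynomials. For integer matrices this is the lemma of Furstenberg used by Parry \cite{Pa}. Polynomial versions arise in the classification of Markov chains up to finite equivalence \cite{PT}, where Marcus and Tuncel \cite{MT1,MT2} showed that equality of Perron eigenvalues is not sufficient in general. We prove the one variable statement that we need.

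\section{Periodic random walks, ratchets and hyperbolic maps}\label{models}

We consider $\bbR^d$--valued processes $S$, with $S_0=0$, of the following three types. The underlying dynamics is always taken stationary.

\begin{itemize}
\item[(M1)] \emph{Finite Markov chains.} Each possible jump of an irreducible continuous time chain on a finite set carries an increment in $\bbR^d$. Several jumps between the same two states are allowed. $S_t$ is the sum of the increments up to time $t$.

\item[(M2)] \emph{Brownian ratchets.} The position $x_t\in\bbR^d$ is a uniformly elliptic diffusion, whose smooth $\bbZ^d$--periodic coefficients depend on an internal state in a finite set. The internal state jumps with smooth periodic rates, whose spatial averages form an irreducible matrix. We set $S_t=x_t-x_0$.

\item[(M3)] \emph{Gibbs measures.} $\Phi$ is a mixing subshift of finite type or a mixing $C^2$ Anosov diffeomorphism, endowed with the equilibrium state of a H\"older potential $\varphi$. For integer $t$ we set $S_t=\sum_{j<t}f\circ\Phi^j$, where $f$ is H\"older with values in $\bbR^d$.
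\end{itemize}

We call $S$ a \emph{model} if it is of one of these types and $\lim_{t\to\infty} t^{-1}\mathrm{Cov}(S_t)$ is positive definite. The limit
\[
\Lambda(\lambda)=\lim_{t\to\infty}\frac1t\log\bbE\,e^{\lambda\cdot S_t}\,,\qquad\lambda\in\bbR^d\,,
\]
is real analytic, and $S_t/t$ satisfies the LDP with rate function $I(w)=\sup_\lambda\{\lambda\cdot w-\Lambda(\lambda)\}$. Each of $I,\Lambda$ determines the other, and \eqref{GC} is equivalent to
\begin{equation}\label{GCL}
\Lambda(\lambda)=\Lambda(-\Delta-\lambda)\qquad\text{for all }\lambda\,.
\end{equation}

Given $\eta\in\bbR^d$, the \emph{tilted model} $S^{(\eta)}$ is obtained by weighting trajectories with $e^{\eta\cdot S_t}$. In (M1) and (M2) this is the Doob transform by the positive eigenfunction of the tilted generator. In (M3) one replaces $\varphi$ by $\varphi+\eta\cdot f$. The result is a model of the same type, with generating function $\Lambda(\eta+\cdot)-\Lambda(\eta)$.

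Our exact results concern the following special case of (M1). Let $W$ be a finite set and $\cV=W\times\bbZ$. Write $\cT(u,j)=(u,j+1)$ for the shift and $N(u,j)=j$ for the cell number. A kernel $K(x,y)$ between two such sets is \emph{periodic} if $K(\cT x,\cT y)=K(x,y)$. It is \emph{local} if it vanishes when $|N(x)-N(y)|$ is large.

\begin{Definition}
A \emph{periodic walk} is a continuous time Markov chain $X$ on $\cV$ whose generator $L$ is periodic and local. It is \emph{irreducible} if its projection on $W$ is irreducible. Its displacement is $S_t=N(X_t)-N(X_0)$.
\end{Definition}

This class contains the Markov random walks on quasi 1d lattices of \cite{FS1}, walks on ladders and strips, and all integer valued currents of finite chains.

The \emph{symbol} of a periodic local kernel is the matrix
\[
K(z)_{u,u'}=\sum_jK\bigl((u,0),(u',j)\bigr)z^j\,.
\]
Composition of kernels corresponds to the product of symbols, and the symbol of the transposed kernel is $K(1/z)^{\rm T}$. For an irreducible periodic walk, $\Lambda(\lambda)$ is the Perron eigenvalue of $L(e^\lambda)$, and $\bbE_xe^{\lambda S_t}\asymp e^{t\Lambda(\lambda)}$. Here $\asymp$ means that the ratio is bounded above and below uniformly in $t$.

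\section{Main results}

\subsection{Large deviations and couplings}

\begin{TheoremA}\label{main}
Let $S,S'$ be two models with values in $\bbR^d$, with rate functions $I,I'$.
\begin{itemize}
\item[(i)] If $I=I'$, there is a coupling of $S$ and $S'$ such that
\[
\lim_{t\to\infty}\frac{|S_t-S'_t|}{\log t}=0\qquad\text{a.s.}
\]
\item[(ii)] If $I\neq I'$, there is $\kappa>0$ such that, for every coupling,
\[
\liminf_{t\to\infty}\frac1{\log t}\max_{s\le t}|S_s-S'_s|\ge\kappa\qquad\text{a.s.}
\]
\end{itemize}
\end{TheoremA}

Theorem \ref{main} is a consequence of Lemma \ref{regular} and Theorem \ref{abstract} in Section \ref{general}. Item (ii) follows from the argument of \cite{Ba,ER}. The new statement is Item (i).

Suppose that a trajectory is recorded with errors about which one knows only that they are $o(\log t)$. By Theorem \ref{main} the record determines the rate function, and it cannot distinguish between two models with the same rate function.

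\begin{TheoremA}\label{bounded}
Two irreducible periodic walks have the same rate function if and only if there are a constant $C$ and a coupling such that
\[
|S_t-S'_t|\le C\qquad\text{for all }t\ge0\,,\quad\text{a.s.}
\]
The coupling can be chosen so that the pair $(X,X')$ is itself a periodic walk.
\end{TheoremA}

The proof is given in Section \ref{secbounded}. On the lattices of \cite{FS1} a bounded coupling is easy to obtain, since the formulas given there show that $I$ determines the law of the successive visits to the shared vertices. A general periodic graph has no such vertices.

\subsection{Fluctuation theorems and their converse}

By \eqref{GCL}, the GC symmetry forces $\Lambda(-\Delta)=0$. When this identity holds we call $S^\dagger:=S^{(-\Delta)}$ the \emph{backward model}. For a motor with positive velocity and $\Delta>0$, it describes the motor conditioned to travel far in the negative direction.

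\begin{TheoremA}\label{converse}
Let $S$ be a model and $\Delta\in\bbR^d$. The following are equivalent:
\begin{itemize}
\item[(i)] the GC symmetry \eqref{GC} holds;
\item[(ii)] $\Lambda(-\Delta)=0$, and there is a coupling of $S$ and $S^\dagger$ with $S_t+S^\dagger_t=o(\log t)$ a.s.
\end{itemize}
For an irreducible periodic walk, $o(\log t)$ can be replaced by a deterministic bound.
\end{TheoremA}

\begin{Corollary}\label{anosov}
Let $\Phi$ be a mixing $C^2$ Anosov diffeomorphism, and let $m_+,m_-$ be the SRB measures of $\Phi,\Phi^{-1}$. Assume that $\sigma=-\log|\det D\Phi|$ is not cohomologous to a constant. The Birkhoff sums of $\sigma$ under $m_+$ satisfy \eqref{GC} with $\Delta=1$ if and only if there are random points $x,y$, with laws $m_+,m_-$, such that
\[
\log|\det D_x\Phi^{t}|-\log|\det D_y\Phi^{-t}|=o(\log t)\qquad\text{a.s.}
\]
\end{Corollary}

If $\Phi$ is reversed by a smooth involution $\iota$, one can take $y=\iota(x)$, and this is the theorem of Gallavotti and Cohen \cite{GC}. The corollary identifies the part of reversibility that is necessary. Both statements are proved in Section \ref{general}.

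For periodic walks we recover a time reversal in the usual sense. We say that a periodic walk $\hat X$ on $\hat\cV$, not necessarily irreducible, is an \emph{extension} of $X$ if there is a map $p:\hat\cV\to\cV$ which commutes with the shifts and such that $p(\hat X)$ is a Markov chain with generator $L$, for every starting point of $\hat X$.

\begin{TheoremA}\label{balance}
Let $X$ be an irreducible periodic walk and $\Delta\in\bbR$. The following are equivalent:
\begin{itemize}
\item[(i)] the GC symmetry \eqref{GC} holds;
\item[(ii)] there is a nonzero symmetric local kernel $F:\cV\times\cV\to[0,\infty)$ such that
\begin{equation}\label{dual}
L^{\rm T}F=FL\,,\qquad F(\cT x,\cT y)=e^\Delta F(x,y)\,;
\end{equation}
\item[(iii)] $X$ has an extension, with generator $\hat L$, which admits an involution $\iota$ commuting with the shift and a function $\mu>0$ such that, for all $\xi,\xi'\in\hat\cV$,
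\begin{equation}\label{GDB}
\mu(\xi)\hat L(\xi,\xi')=\mu(\xi')\hat L(\iota\xi',\iota\xi)\,,\qquad\mu(\cT\xi)=e^\Delta\mu(\xi)\,.
\end{equation}
\end{itemize}
\end{TheoremA}

The proof is given in Section \ref{secbalance}. For diagonal $F$, condition \eqref{dual} is detailed balance in a periodic potential tilted by the force $\Delta$. The GC symmetry is thus exactly the nondiagonal version of detailed balance.

Condition \eqref{GDB} is detailed balance for a system whose variables change under time reversal, as velocities do. Under \eqref{GDB}, the weight of a trajectory $(\xi_s)_{s\le t}$ divided by the weight of $(\iota\xi_{t-s})_{s\le t}$ equals $\mu(\xi_t)/\mu(\xi_0)=e^{\Delta S_t+O(1)}$. Hence $\Delta S_t$ is the entropy production of the extension, up to boundary terms.

The involution cannot be dropped. If $\iota$ is the identity, then $X$ itself satisfies detailed balance. On the other hand, \cite[Theorem 5]{FS1} shows that a linear chain with a driven side loop is GC symmetric.

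\begin{Remark}
We do not treat walks with general non--exponential holding times. The coupling in Theorem \ref{main} is not claimed to be stationary. We do not determine how far $o(\log t)$ can be improved outside the class of Theorem \ref{bounded}.
\end{Remark}

\section{Regular Markov additive processes}\label{general}

Theorem \ref{main} holds in a more general setting. Let $(V_j,S_j)_{j\ge0}$ be a Markov additive process. This means that $V_j$ takes values in a standard Borel space, $S_j\in\bbR^d$, $S_0=0$, and that, given the past, $(V_{j+1},S_{j+1}-S_j)$ is sampled from a fixed kernel depending only on $V_j$. We assume that all the $V_j$ have the same law $m$.

Fix a version of the conditional law of $(V_0,S_1)$ given $V_1=v$. Iterating it backwards gives, for every $v$, a version $\bbP^v_n$ of the law of $(S_j)_{j\le n}$ given $V_n=v$. For $\lambda\in\bbC^d$ set
\[
\cL_\lambda h(v)=\bbE\bigl[h(V_0)e^{\lambda\cdot S_1}\,\big|\,V_1=v\bigr]\,.
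\]
By the Markov property,
\begin{equation}\label{product}
\bbE_n^v\exp\Bigl(\sum_{j=1}^n\lambda_j\cdot(S_j-S_{j-1})\Bigr)=\cL_{\lambda_n}\cdots\cL_{\lambda_1}1(v)\,.
\end{equation}
From now on $|\cdot|$ is the maximum norm.

\begin{Definition}
The process is \emph{regular} if the following conditions hold, uniformly in $v$.
\begin{itemize}
\item[(R1)] There is a differentiable $\Lambda:\bbR^d\to\bbR$ such that, for each real $\lambda$ and all $n$,
\[
C_\lambda^{-1}\le e^{-n\Lambda(\lambda)}\cL_\lambda^n1\le C_\lambda\,.
\]
\item[(R2)] $\Lambda$ is analytic near $0\in\bbC^d$, with positive definite Hessian at $0$. There are $c,C>0$ and functions $h_\theta$ such that, for all small real $\theta$ and all $n$,
\[
\bigl|\cL^n_{i\theta}1-e^{n\Lambda(i\theta)}h_\theta\bigr|\le Ce^{-cn}\,.
\]
\item[(R3)] There is a basis $b_1,\dots,b_d$ of $\bbR^d$ with the following property. Let $H$ be the lattice of all $\theta$ such that $\theta\cdot b_j\in2\pi\bbZ$ for every $j$. For each compact set $K$ disjoint from $H$ there are $c,C>0$ such that $|\cL^n_{i\theta}1|\le Ce^{-cn}$ for all $\theta\in K$ and all $n$.
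\end{itemize}
\end{Definition}

Condition (R3) covers both lattice and non--lattice processes.

\begin{Lemma}\label{regular}
Every model, observed at integer times, differs by a bounded amount from a regular process.
\end{Lemma}

This is standard spectral theory, recalled in Appendix \ref{app}.

\begin{TheoremA}\label{abstract}
Items (i) and (ii) of Theorem \ref{main} hold for any two regular processes in $\bbR^d$, with $I,I'$ the Legendre transforms of $\Lambda,\Lambda'$.
\end{TheoremA}

The proof is given in Sections \ref{secsep} and \ref{seccoup}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{converse} and of Corollary \ref{anosov}]
In (M1) and (M2) the oscillation of $S$ on a unit time interval has all exponential moments. By the Borel--Cantelli lemma, the oscillation on $[j,j+1]$ is a.s.\ $o(\log j)$. Hence Theorem \ref{main} follows from Lemma \ref{regular} and Theorem \ref{abstract}.

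If $\Lambda(-\Delta)=0$, the generating function of $-S^\dagger$ is $\Lambda(-\Delta-\lambda)$. By \eqref{GCL}, the GC symmetry says that $S$ and $-S^\dagger$ have the same rate function. Thus Theorem \ref{converse} follows from Theorems \ref{main} and \ref{bounded}.

For the corollary, let $J^u,J^s$ be the unstable and stable Jacobians of $\Phi$, and let $\mathcal P$ be the topological pressure. The measures $m_+,m_-$ are the equilibrium states of $-\log J^u$ and $\log J^s$, and $\sigma$ is cohomologous to $-\log J^u-\log J^s$. Therefore $-\log|\det D_x\Phi^t|$ has generating function $\Lambda(\lambda)=\mathcal P(-\log J^u+\lambda\sigma)$. The process $-\log|\det D_y\Phi^{-t}|$ has generating function $\mathcal P(\log J^s-\lambda\sigma)=\Lambda(-1-\lambda)$. We conclude by Theorem \ref{main}.
\end{proof}

We record one consequence of (R1). Fix an integer $k\geq1$ and let $n$ be a multiple of $k$. Divide the \emph{block} $[(j-1)n,jn]$ into $k$ equal sub--blocks. Let $\bx_j\in(\bbR^d)^k$ be the vector of the mean velocities of $S$ on these sub--blocks. For $\bx=(x_1,\dots,x_k)$ put
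\[
\av\bx=\frac1k\sum_{i=1}^k x_i\,,\qquad\cI(\bx)=\frac1k\sum_{i=1}^k I(x_i)\,.
\]
Thus $n\av{\bx_j}=S_{jn}-S_{(j-1)n}$.

\begin{Lemma}\label{LDP}
Let $(v_n)$ be any sequence of states. Under $\bbP_n^{v_n}$ the vector $\bx_1$ satisfies the LDP with speed $n$ and good rate function $\cI$. Under $\bbP_{2n}^{v_n}$ the pair $(\bx_1,\bx_2)$ satisfies the LDP with speed $n$ and rate function $\cI(\bx_1)+\cI(\bx_2)$.
\end{Lemma}

\begin{proof}
For real $\lambda$ the operators $\cL_\lambda$ preserve order. Hence (R1) gives
\[
\cL^{n/k}_{\lambda_k}\cdots\cL^{n/k}_{\lambda_1}1\asymp\exp\Bigl(\frac nk\sum_{i}\Lambda(\lambda_i)\Bigr)
\]
uniformly in $v$, and similarly with $2k$ factors. The claim follows from \eqref{product} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.
\end{proof}

\section{Proof of Theorem \ref{abstract}--(ii)}\label{secsep}

Exchanging the two processes if necessary, we can assume that $\Lambda(\lambda)>\Lambda'(\lambda)$ for some $\lambda$. For $w=\nabla\Lambda(\lambda)$ we have
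\[
I(w)=\lambda\cdot w-\Lambda(\lambda)<\lambda\cdot w-\Lambda'(\lambda)\le I'(w)\,.
\]
Since $I'$ is lower semicontinuous, there are $\rho,b>0$ such that
\[
I(w)<b<\inf\{I'(w'):|w'-w|\le2\rho\}\,.
\]
Let $t_n=\lfloor e^{bn}\rfloor$, and consider the $\lfloor t_n/n\rfloor$ consecutive blocks of length $n$ in $[0,t_n]$.

By the LDP and a union bound, the probability that $S'$ has mean velocity within $2\rho$ of $w$ on one of these blocks is exponentially small in $n$.

By Lemma \ref{LDP} with $k=1$, there is $b'<b$ such that $\bbP_n^v(|S_n/n-w|<\rho)\ge e^{-b'n}$ for all $v$ and all large $n$. Condition on the state at the right end of each block, starting from the first block and using that past and future are independent given this state. The probability that $S$ has mean velocity within $\rho$ of $w$ on none of the blocks is then at most $(1-e^{-b'n})^{\lfloor t_n/n\rfloor}$.

Both bounds are summable. Hence, in any coupling and for all large $n$, there is a.s.\ a block on which the increments of $S$ and $S'$ differ by at least $\rho n$. This gives the claim with $\kappa=\rho/(2b)$. \qed

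\section{Proof of Theorem \ref{abstract}--(i)}\label{seccoup}

Let $S,S'$ be regular with the same $\Lambda$, and put $w_*=\nabla\Lambda(0)$. We couple each of them with the same reference process, made of independent blocks.

\subsection{From large deviations to couplings}

\begin{Lemma}\label{soft}
Let $\mu_n,\nu_n$ be probability measures on a finite dimensional normed space. Suppose that both satisfy the LDP with speed $n$ and the same good convex rate function $\cJ$, and that $\cJ$ has a unique zero $x_*$. Let $\eta>0$. For all large $n$ there is a coupling $(\xi,\xi')$ of $\mu_n,\nu_n$ such that $\bbP(|\xi-\xi'|>\eta)\le e^{-n}$.
\end{Lemma}

\begin{proof}
Write $E^\eta$ for the set of points $x$ such that $|x-y|\le\eta$ for some $y\in E$. By Strassen's theorem \cite[Theorem 11]{St}, it is enough to show that, for large $n$ and all closed sets $E$,
\begin{equation}\label{hall}
\mu_n(E)\le\nu_n(E^\eta)+e^{-n}\,.
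\end{equation}
Let $B$ be the open ball with center $x_*$ and radius $\eta/2$.

Suppose first that $E$ is open or closed, and disjoint from $B$. The set $K=\{\cJ\le2\}\setminus B$ is compact, and $\cJ>0$ on it. Given $x\in K$, convexity provides a point $x'$ on the segment from $x$ to $x_*$ such that $|x-x'|\le\eta/3$ and $\cJ(x')<\cJ(x)$. By lower semicontinuity there is an open ball $B_x$, with center $x$ and radius at most $\eta/3$, such that $\inf_{\overline{B_x}}\cJ>\cJ(x')$. Let $B'_x$ be the open ball with center $x'$ and radius $\eta/3$. The LDP gives
\[
\mu_n(B_x)/\nu_n(B'_x)\to0\,.
\]
If $E$ meets $B_x$, then $B'_x\subset E^\eta$.

Cover $K$ by finitely many balls $B_x$. For large $n$, not depending on $E$, the part of $E$ inside these balls has $\mu_n$--measure at most $\nu_n(E^\eta)$. The rest of $E$ lies in a fixed closed set on which $\cJ\ge2$, and so has measure at most $e^{-n}$. This proves \eqref{hall}. The same argument applies with $\mu_n,\nu_n$ exchanged.

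Suppose now that $E$ is closed and meets $B$. The complement $E'$ of $E^\eta$ is open and disjoint from $B$, and $(E')^\eta$ is disjoint from $E$. By the first case,
\[
1-\nu_n(E^\eta)=\nu_n(E')\le\mu_n\bigl((E')^\eta\bigr)+e^{-n}\le1-\mu_n(E)+e^{-n}\,,
\]
which is again \eqref{hall}.
\end{proof}

\subsection{The reference law}

We would like the increment of a reference block to have characteristic function $e^{n\Lambda(i\theta)}$. In general this is not a characteristic function, but it is one up to an exponentially small error.

Fix a cube $D=[-\delta,\delta]^d$, small enough that (R2) holds on $D$ for both processes and that, for some $c_0>0$,
\begin{equation}\label{concave}
\Re\Lambda(\lambda+i\theta)\le\Lambda(\lambda)-c_0|\theta|^2\qquad\text{for }\lambda,\theta\in D\,.
\end{equation}
Define the real function
\[
q_n(x)=\frac1{(2\pi)^d}\int_De^{n\Lambda(i\theta)-i\theta\cdot x}\,d\theta\,.
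\]

\begin{Lemma}\label{saddle}
There are $a,c>0$ such that the compact set $U=\{I\le a\}$ has the following properties.
\begin{itemize}
\item[(i)] $I$ is smooth, with positive definite Hessian, on a neighborhood of $U$. Uniformly in $w\in U$, one has $q_n(nw)=e^{-nI(w)+O(\log n)}$.
\item[(ii)] $|q_n|\le Ce^{-cn}$ outside $nU$.
\item[(iii)] $\int_{nU}q_n=1+O(e^{-cn})$.
\end{itemize}
\end{Lemma}

\begin{proof}
As $a\downarrow0$ the set $U$ shrinks to $w_*$. By (R2), for small $a$ each $w$ near $U$ equals $\nabla\Lambda(\lambda)$ for a unique small $\lambda$, depending smoothly on $w$. This gives the first claim in (i).

Take $x=nw$ with $w\in U$, and move the contour from $iD$ to $\lambda+iD$, one coordinate at a time. On the side pieces one coordinate of $\theta$ equals $\pm\delta$, and the real part $\lambda'$ satisfies $|\lambda'|\le|\lambda|$. By \eqref{concave} the integrand is there at most
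\begin{equation}\label{side}
\exp\bigl(n[\Lambda(\lambda')-\lambda'\cdot w-c_0\delta^2]\bigr)\,.
\end{equation}
For small $a$ this is at most $e^{-nc_0\delta^2/2}$. By \eqref{concave} and Laplace's method, the main piece equals
\[
(1+o(1))\,(2\pi n)^{-d/2}\bigl(\det\nabla^2\Lambda(\lambda)\bigr)^{-1/2}e^{-nI(w)}\,,
\]
uniformly on $U$. Taking $a<c_0\delta^2/4$ proves (i).

There is $r>0$ such that every $w\notin U$ has a coordinate $j$ with $|w_j-w_{*,j}|\ge r$. Let $e_j$ be the $j$--th coordinate vector. For small $s$ with the sign of $w_j-w_{*,j}$ we have $\Lambda(se_j)-sw_j\le-r|s|/2$. Moving only the $j$--th coordinate, by a fixed small amount, and using \eqref{concave} and \eqref{side}, we get (ii).

Finally, let $\Theta$ be a centered Gaussian vector with covariance $R^{-2}$ times the identity. Then
\[
\int q_n(x)\,e^{-\|x\|_2^2/(2R^2)}dx=\bbE\bigl[\mathbf 1_D(\Theta)e^{n\Lambda(i\Theta)}\bigr]=1+O(n/R)\,.
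\]
On $nU$ the Gaussian factor is $1+O(n^2/R^2)$. By (ii), the complement of $nU$ contributes $O(R^de^{-cn})$. The choice $R=e^{cn/(2d)}$ gives (iii), after decreasing $c$.
\end{proof}

\begin{Lemma}\label{reference}
There is $c_1>0$ with the following property. For each $k$ there are probability measures $Q_n$ on $(\bbR^d)^k$, for large $n$, such that:
\begin{itemize}
\item[(i)] $Q_n$ satisfies the LDP with speed $n$ and rate function $\cI$;
\item[(ii)] under $Q_n$ the vector $n\av\by$ has a density $\tilde q_n$, and $\|\tilde q_n-q_n\|_\infty\le C_ke^{-c_1n}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\Lambda$ is finite, $I(w)\ge|w|-C$. Let $\phi_n$ be the density of $\av\by$ under the finite measure $e^{-n\cI(\by)}d\by$. Then $\phi_1$ is bounded and integrable. Jensen's inequality $\cI(\by)\ge I(\av\by)$ gives
\begin{equation}\label{phi}
\phi_n(w)\le e^{-(n-1)I(w)}\phi_1(w)\,.
\end{equation}
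Since $I$ is continuous near $U$, it follows that $\phi_n=e^{-nI+o(n)}$ uniformly on $U$.

Put $\rho_n(w)=n^dq_n(nw)/\phi_n(w)$ on $U$, and $\rho_n=1$ elsewhere. By Lemma \ref{saddle}--(i), $\rho_n=e^{o(n)}$ uniformly. Define
\[
Q_n(d\by)=Z_n^{-1}\rho_n(\av\by)\,e^{-n\cI(\by)}d\by\,,
\]
where $Z_n$ is the normalizing constant. By Lemma \ref{saddle}--(iii) and \eqref{phi},
\[
|Z_n-1|\le Ce^{-cn}+C_ke^{-an}\,.
\]
On $nU$ we have $\tilde q_n=q_n/Z_n$. Outside $nU$ we have $\tilde q_n\le C_ke^{-an}$. With Lemma \ref{saddle}--(ii) this proves (ii), with $c_1=\min(a,c)$.

The upper bound in (i) follows from $e^{-n\cI}\le e^{-(n-1)\inf_E\cI}e^{-\cI}$ on a set $E$. For the lower bound, let $B$ be a ball on which $\cI\le1$. If $\by$ belongs to an open set $O$ and $s>0$ is small, the ball $(1-s)\by+sB$ is contained in $O$. On this ball $\cI\le\cI(\by)+s$, by convexity.
\end{proof}

\subsection{Removing one block}

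We now work with $S$; the same arguments apply to $S'$. The parameters are $\e\in(0,1)$, $A\ge3$ and $k$, chosen in this order, and then a large integer $T$. We set
\[
\ell=\lceil\e\log T\rceil\,,\qquad n=\text{the least multiple of $k$ which is at least }A\log T\,.
\]
Thus $\ell/n\to\alpha:=\e/A$ as $T\to\infty$.

With the basis of (R3), define the noise
\[
\zeta=\sum_{j=1}^d(u_{j,1}+\dots+u_{j,\ell})\,b_j\,,
\]
where the $u_{j,i}$ are independent of each other and of the process, and uniform on $[-\frac12,\frac12]$. Then $|\zeta|\le C_b\ell$, with $C_b$ depending only on the basis. The characteristic function of $\zeta$ is $\psi^\ell$, where
\[
\psi(\theta)=\prod_{j=1}^d\frac{\sin(\theta\cdot b_j/2)}{\theta\cdot b_j/2}\,.
\]
The function $\psi$ is square integrable, tends to $0$ at infinity, and vanishes on $H\setminus\{0\}$.

The density $g$ of $\zeta$ is bounded uniformly in $\ell$. Let $I_0$ be the Cram\'er rate function of the uniform law. It is strictly convex on $(-\frac12,\frac12)$, infinite elsewhere, and continuous as a map into $[0,\infty]$. A sum of uniform variables has a symmetric unimodal density, which can be compared with its tail probabilities. Cram\'er's theorem therefore gives
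\begin{equation}\label{noise}
-\frac1n\log g(nw_n)\to\gamma(w)\quad\text{if }w_n\to w\,,\qquad
\gamma\Bigl(\sum_js_jb_j\Bigr):=\alpha\sum_jI_0(s_j/\alpha)\,.
\end{equation}

Let $\Pi$ be the law of $(\zeta,\bx_1,V_n)$. The next result rewrites two blocks of $S$ as one reference block followed by an independent copy of $\Pi$. It does not change the final state or the final position.

\begin{Proposition}\label{step}
For each $\e$ there is $A_0$ such that the following holds for $A\ge A_0$, any $k$ and all large $T$. One can couple $(\zeta,\bx_1,\bx_2,V_{2n})$ with a triple $(\by,\tilde\zeta,\tilde\bx)$ so that:
\begin{itemize}
\item[(a)] $\by$ has law $Q_n$, the triple $(\tilde\zeta,\tilde\bx,V_{2n})$ has law $\Pi$, and the two are independent;
\item[(b)] with probability at least $1-T^{-2}$,
\begin{gather}
\zeta+n\av{\bx_1}+n\av{\bx_2}=n\av\by+\tilde\zeta+n\av{\tilde\bx}\,,\label{ends}\\
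|\bx_1-\by|\le\alpha\,,\qquad|\bx_2-\tilde\bx|\le\alpha\,.\label{close}
\end{gather}
\end{itemize}
\end{Proposition}

\begin{proof}
Both $V_n$ and $V_{2n}$ have law $m$, so we can work conditionally on $V_{2n}=v$. For each $v$ we must couple two laws. In the first, $(\bx_1,\bx_2)$ is sampled from $\bbP^v_{2n}$ and $\zeta$ is independent. In the second, $\by,\tilde\zeta,\tilde\bx$ are independent and sampled from $Q_n$, $g$ and $\bbP_n^v$. Call $Z$ and $\tilde Z$ the two sides of \eqref{ends}, and $p^v,\tilde p^v$ their densities. All the estimates below are uniform in $v$.

\smallskip
\emph{Step 1: the endpoints.} By Lemma \ref{reference}--(ii), replacing $\tilde q_n$ by $q_n$ in the convolution that defines $\tilde p^v$ changes it by at most $C_ke^{-c_1n}$ in the supremum norm. Fourier inversion and \eqref{product} then give
\[
\|p^v-\tilde p^v\|_\infty\le C_ke^{-c_1n}+\int|\psi(\theta)|^\ell\,\Bigl|\cL^{2n}_{i\theta}1(v)-\mathbf 1_D(\theta)e^{n\Lambda(i\theta)}\cL^n_{i\theta}1(v)\Bigr|\,d\theta\,.
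\]
Put $\tau=e^{-3/\e}$, and split the integral into three parts.
\begin{itemize}
\item On $D$ the terms containing $h_\theta$ cancel. By (R2) and \eqref{concave}, this part is at most $Ce^{-cn}$.
\item The set $\{|\psi|\ge\tau\}\setminus\mathrm{int}\,D$ is compact and disjoint from $H$. By (R3) it contributes at most $C_\tau e^{-c_\tau n}$.
\item On the remaining set $|\psi|<\tau$ and $|\cL^{2n}_{i\theta}1|\le1$. It contributes at most $\tau^{\ell-2}\int\psi^2\le C_\tau T^{-3}$.
\end{itemize}
The exponents $c_1,c,c_\tau$ do not depend on $A$ or $k$. Hence, if $A$ is large enough in terms of $\e$, then $\|p^v-\tilde p^v\|_\infty=O(T^{-3})$.

Choose $r>0$ so that $U$ contains the closed ball with center $w_*$ and radius $2r$. For large $A$ we have $|\zeta|\le2nr$. Then $Z\notin2nU$ implies $|S_{2n}/(2n)-w_*|>r$. By (R1) and the exponential Chebyshev inequality, this has probability $O(T^{-3})$ if $A$ is large. The set $2nU$ has volume $O(n^d)$. Therefore, in a maximal coupling of $Z$ and $\tilde Z$,
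\begin{equation}\label{maximal}
\bbP\bigl(Z=\tilde Z\in2nU\bigr)\ge1-\tfrac12T^{-2}\qquad\text{for large }T\,.
\end{equation}

\smallskip
\emph{Step 2: the paths.} We claim that the following holds for large $T$, all $v$ and all $z\in2nU$. The law of $(\bx_1,\bx_2)$ given $Z=z$ and the law of $(\by,\tilde\bx)$ given $\tilde Z=z$ can be coupled at distance at most $\alpha/2$, outside an event of probability $e^{-n}$.

Suppose not. Then the claim fails along a sequence $T\to\infty$, for some states $v_T$ and points $z_T$, and we can assume that $z_T/n\to z_*\in2U$. Before conditioning, both pairs satisfy the LDP with rate function $\cI(\bx)+\cI(\bx')$, by Lemmas \ref{LDP} and \ref{reference}. In both cases, conditioning multiplies the law by the same weight
\[
g\bigl(z_T-n\av\bx-n\av{\bx'}\bigr)
\]
and normalizes it. This weight is bounded and obeys \eqref{noise}. As in Varadhan's lemma, the LDP lower bound follows by restricting to a small ball. The upper bound follows by exponential tightness and by covering compact sets with small balls. We obtain that both conditional laws satisfy the LDP with rate function $\cJ-\min\cJ$, where
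\[
\cJ(\bx,\bx')=\cI(\bx)+\cI(\bx')+\gamma\bigl(z_*-\av\bx-\av{\bx'}\bigr)\,.
\]
This function is good and convex, and $\min\cJ\le2I(z_*/2)\le2a$.

We check that its minimizer is unique. Put $2w=\av\bx+\av{\bx'}$. By Jensen's inequality,
\[
\cJ(\bx,\bx')\ge2I(w)+\gamma(z_*-2w)\,,
\]
with equality when all $2k$ components equal $w$. Since $\gamma$ is strictly convex where finite, the right hand side has a unique minimizer $w_0$. It satisfies $I(w_0)\le a$, that is, $w_0\in U$. By Lemma \ref{saddle}--(i) and convexity, $I$ lies strictly above its tangent plane at $w_0$ at all other points. Hence all the components of a minimizer of $\cJ$ equal $w_0$.

Lemma \ref{soft} now applies along the sequence and gives a contradiction. This proves the claim.

\smallskip
\emph{Step 3: conclusion.} Couple $Z$ and $\tilde Z$ as in \eqref{maximal}. If they are equal to some $z\in2nU$, couple the velocity vectors as in Step 2. Otherwise sample them independently from their conditional laws. The noises are then determined by $Z,\tilde Z$ and the velocities.

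To make the choice measurable in $(v,z)$, use an optimal coupling for the continuous cost $\min\{1,(2|\xi-\xi'|/\alpha-1)_+\}$; see \cite[Corollary 5.22]{Vi}. By Step 2, this coupling satisfies \eqref{close} outside an event of probability $e^{-n}\le T^{-3}$. Together with \eqref{maximal} this proves (b).
\end{proof}

\subsection{Iteration}

\begin{Proposition}\label{horizon}
There is a constant $K$ such that for each $\e\in(0,1)$ there is $c>0$ with the following property. For every large $T$ there is a law $\cQ_T$ on paths $(Y_i)_{0\le i\le T}$ such that one can construct, from $(V_i,S_i)_{i\le T}$ and independent randomness, a path $Y$ which has law $\cQ_T$, is independent of $V_T$, and satisfies
\[
\bbP\Bigl(\max_{i\le T}|S_i-Y_i|>K\e\log T\Bigr)\le T^{-c}\,.
\]
The same holds for $S'$, with the same law $\cQ_T$.
\end{Proposition}

\begin{proof}
Choose $A$ so that Proposition \ref{step} applies to both processes. Applying (R1) with $\lambda=\pm(3/\e)e_j$ gives
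\[
\bbP(|S_i|>\e\log T)\le C_\e\,T^{-3}e^{C_\e i}\,.
\]
Choose $k\geq 2C_\e A$, again for both processes. Then, for large $T$ and with probability at least $1-T^{-1}$, the process stays within $\e\log T$ of its initial value on each sub--block of $[0,T]$.

Let $J=\lfloor T/n\rfloor-1$. Put $\tilde\bx_1=\bx_1$, and let $\zeta_1$ be an independent noise. We construct $(\by_j,\zeta_{j+1},\tilde\bx_{j+1})$ for $j=1,\dots,J$, preserving the following property:
\begin{quote}
$\by_1,\dots,\by_{j-1}$ are i.i.d.\ with law $Q_n$; the triple $(\zeta_j,\tilde\bx_j,V_{jn})$ has law $\Pi$ and is independent of them; all these variables are functions of the process up to time $jn$ and of independent randomness.
\end{quote}
Assume this for $j$. By the Markov property, $(\zeta_j,\tilde\bx_j,\bx_{j+1},V_{(j+1)n})$ has the law of $(\zeta,\bx_1,\bx_2,V_{2n})$ and is independent of $\by_1,\dots,\by_{j-1}$. Given this quadruple, sample $(\by_j,\zeta_{j+1},\tilde\bx_{j+1})$ according to the coupling of Proposition \ref{step}. Item (a) there gives the property for $j+1$.

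Let $Y_0=0$. On the $j$--th block, $j\le J$, let $Y$ change only at the ends of the sub--blocks, with mean velocities $\by_j$. After time $Jn$ let $Y$ move with constant velocity $w_*$. The law $\cQ_T$ of $Y$ is the same for both processes. The path $Y$ is independent of $V_{(J+1)n}$, and hence of $V_T$ by the Markov property.

With probability at least $1-T^{-1}$, relations \eqref{ends} and \eqref{close} hold at every step. In that case the identities
\[
\zeta_j+n\av{\tilde\bx_j}+n\av{\bx_{j+1}}=n\av{\by_j}+\zeta_{j+1}+n\av{\tilde\bx_{j+1}}
\]
telescope, and give
\begin{equation}\label{telescope}
S_{jn}-Y_{jn}=\zeta_{j+1}-\zeta_1+n\av{\tilde\bx_{j+1}-\bx_{j+1}}\,,\qquad0\le j\le J\,.
\end{equation}
The right hand side has norm at most $2C_b\ell+\alpha n$, whatever the value of $j$. Moreover,
\[
|\bx_j-\by_j|\le|\bx_j-\tilde\bx_j|+|\tilde\bx_j-\by_j|\le2\alpha\,.
\]
Hence $|S-Y|\le2C_b\ell+3\alpha n$ at the ends of all sub--blocks of $[0,Jn]$. Both $\ell$ and $\alpha n$ are at most $2\e\log T$. Inside the sub--blocks the error increases by at most $\e\log T$.

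It remains to consider the last interval, whose length is at most $2n$. By (R1) and (R2), $\bbE e^{\pm s(S_i-iw_*)\cdot e_j}\le C_se^{Cs^2i}$ for small $s>0$. Taking $s$ small compared with $\e/A$, we find that $\max_{i\le2n}|S_i-iw_*|\le\e\log T$ outside an event of probability $T^{-c'}$, for some $c'>0$. This completes the proof.
\end{proof}

We can now conclude. Divide the time axis into consecutive intervals of lengths $T_r=2^{2^r}$, $r\ge1$. Choose $\e_r\to0$ so slowly that, for large $r$, Proposition \ref{horizon} applies to $(\e_r,T_r)$ with failure probability at most $r^{-2}$. Apply it on the $r$--th interval, with fresh randomness, to get a path $Y^{(r)}$. For the finitely many remaining $r$ take $Y^{(r)}=0$.

We claim that $Y^{(1)},\dots,Y^{(r)}$ and the state at the end of the $r$--th interval are independent. Indeed, if this holds for $r-1$, the Markov property shows that the first $r-1$ paths are independent of the process on the $r$--th interval. The claim for $r$ then follows from Proposition \ref{horizon}. Consequently the concatenation $Y$ of the paths $Y^{(r)}$ has the same law for $S$ and for $S'$.

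By the Borel--Cantelli lemma, a.s.\ and for $t$ in the $r$--th interval,
\[
|S_t-Y_t|\le O(1)+K\sum_{j\le r}\e_j\log T_j=o(2^r)=o(\log t)\,.
\]
The same holds for $S'$. Taking $S$ and $S'$ conditionally independent given $Y$ gives the required coupling. \qed

\section{Proof of Theorem \ref{bounded} (bounded couplings)}\label{secbounded}

\begin{Proposition}\label{intertwiner}
Let $A(z),B(z)$ be square matrices whose entries are Laurent polynomials with nonnegative coefficients. Suppose that, for every $z>0$, they are irreducible and have the same spectral radius. Then there is a matrix $F(z)$, whose entries are nonzero Laurent polynomials with nonnegative coefficients, such that $AF=FB$.
\end{Proposition}

\begin{proof}
Let $\cM$ be the module of the solutions of $AF=FB$ with entries in the principal ideal domain $\bbR[z,z^{-1}]$. It is the kernel of a map between finitely generated free modules, and is therefore a direct summand. Choose a basis $F_1,\dots,F_s$ of $\cM$ and extend it to a basis of all matrices. The extended family remains a basis after evaluation at any $z>0$. For all but finitely many $z$, the matrices $F_j(z)$ span all real solutions of $A(z)F=FB(z)$.

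Let $r(z)$ be the right Perron vector of $A(z)$ and $l(z)$ the left Perron vector of $B(z)$, normalized to be continuous. Then $r(z)l(z)^{\rm T}$ is a solution with positive entries. By continuity of its coordinates in the extended basis,
\begin{equation}\label{perron}
r(z)l(z)^{\rm T}=\sum_{j=1}^sc_j(z)F_j(z)\qquad\text{for all }z>0\,,
\end{equation}
with continuous $c_j$. Approximating the $c_j$ by polynomials, we see that for each compact subset of $(0,\infty)$ some element of $\cM$ is positive on it. Here positivity is meant entrywise.

Next we treat large $z$. Order the field $\bbR(z)$ by the sign near $+\infty$. Gordan's alternative, which follows from Fourier--Motzkin elimination, holds over every ordered field. It says that either some linear combination of the $F_j$ is positive, or there is a nonzero nonnegative matrix orthogonal to all the $F_j$. In the second case, evaluation at a large $z$ would contradict \eqref{perron}. Clearing denominators, we get $F_\infty\in\cM$ which is positive on $[R,\infty)$ for some $R\ge1$. In the same way, after increasing $R$, we get $F_0\in\cM$ which is positive on $(0,1/R]$.

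Take $F_*\in\cM$ positive on $[1/(4R),4R]$, and set
\[
F=F_*+\Bigl(\frac z{2R}\Bigr)^MF_\infty+\Bigl(\frac1{2Rz}\Bigr)^MF_0\,.
\]
For large $M$ this matrix is positive on all of $(0,\infty)$, as we now check.
\begin{itemize}
\item On $[1/R,R]$ the last two terms are $O(2^{-M})$.
\item On $[R,4R]$ the first two terms are positive and the third is $O(2^{-M})$.
\item On $[4R,\infty)$ the entries of $F_\infty$ are at least $cz^{-C}$. The first and third terms are $O(z^C)$, uniformly in $M$. Since $z/(2R)\ge2$, the second term dominates.
\end{itemize}
The case $z\le1/R$ is symmetric.

After factoring out a power of $z$, each entry of $F$ is a polynomial which is positive on $[0,\infty)$. By P\'olya's theorem \cite[Theorem 56]{HLP}, its product with $(1+z)^{M'}$ has nonnegative coefficients for all large $M'$. Thus $(1+z)^{M'}F$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
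A bounded coupling clearly gives $\Lambda=\Lambda'$. Conversely, assume $\Lambda=\Lambda'$. Take $\kappa$ larger than all the escape rates of the two walks, and set $P=1+L/\kappa$ and $P'=1+L'/\kappa$. Both symbols have spectral radius $1+\Lambda(\log z)/\kappa$. By Proposition \ref{intertwiner} there is a nonzero periodic local kernel $F\ge0$ on $\cV\times\cV'$ such that
\[
PF=FP'=:G\,.
\]
The function $F1$ is periodic and harmonic for $P$, hence constant. We normalize it to be $1$.

We use the construction of \cite{DF}. On the set $\{F>0\}$ define
\[
\hat P\bigl((x,y),(x',y')\bigr)=P'(y,y')\,\frac{P(x,x')F(x',y')}{G(x,y')}\,,
\]
with $0/0=0$. The denominator is positive whenever $P'(y,y')>0$. Summing over $x'$ gives $P'(y,y')$. Hence $\hat P$ is stochastic, and its second component is a $P'$--chain. Moreover,
\[
\sum_yF(x,y)\hat P\bigl((x,y),(x',y')\bigr)=P(x,x')F(x',y')\,.
\]
Sample $y_0$ from $F(x_0,\cdot)$. By induction, the first component is a $P$--chain, and $y_j$ has law $F(x_j,\cdot)$ given $x_0,\dots,x_j$. If $x_0$ is stationary modulo the shift, then so is $y_0$, because $PF=FP'$.

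Run this chain at the jump times of a Poisson process of rate $\kappa$. Its components are the two walks. Since $F$ is local, their cell numbers stay at bounded distance, and the set $\{F>0\}$ is finite modulo the shift.
\end{proof}

\section{Proof of Theorem \ref{balance} (hidden detailed balance)}\label{secbalance}

As above, let $P=1+L/\kappa$, with $\kappa$ larger than all the escape rates.

\smallskip
\emph{(i) implies (ii).} Let $E$ be the diagonal kernel with entries $e^{\Delta N(x)/2}$, and set $P_s=EPE^{-1}$. This kernel is periodic, with symbol $P(e^{-\Delta/2}z)$. By \eqref{GCL}, the spectral radius of this symbol is invariant under $z\mapsto1/z$. Hence the symbols of $P_s^{\rm T}$ and $P_s$ have the same spectral radius.

Proposition \ref{intertwiner} gives a nonzero periodic local kernel $F_s\ge0$ with $P_s^{\rm T}F_s=F_sP_s$. Its transpose solves the same equation, so we can replace $F_s$ by $F_s+F_s^{\rm T}$. Then $F=EF_sE$ is symmetric and satisfies $F(\cT x,\cT y)=e^\Delta F(x,y)$. Finally,
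\[
P^{\rm T}F=EP_s^{\rm T}F_sE=EF_sP_sE=FP\,,
\]
which gives \eqref{dual}.

\smallskip
\emph{(ii) implies (iii).} The kernel $G=FP=P^{\rm T}F$ is symmetric. Let $\hat\cV=\{(x,y):F(x,y)>0\}$, with the diagonal shift. This set is finite modulo the shift. Put
\[
p(x,y)=x\,,\qquad\iota(x,y)=(y,x)\,,\qquad\mu=F\,,
\]
and define, with $0/0=0$,
\[
\hat P\bigl((x,y),(x',y')\bigr)=P(x,x')\,\frac{F(x',y')P(y',y)}{G(x',y)}\,.
\]
Since $G(x',y)\ge P(x,x')F(x,y)$, the denominator is positive whenever $P(x,x')>0$. Summing over $y'$ gives $P(x,x')$. The kernel $\hat P$ is periodic, because $F$ and $G$ change by the same factor under the shift. Thus $\hat L=\kappa(\hat P-1)$ generates an extension of $X$.

For $\xi=(x,y)$ and $\xi'=(x',y')$ we have
\[
\mu(\xi)\hat P(\xi,\xi')=\frac{F(x,y)\,P(x,x')\,F(x',y')\,P(y',y)}{G(x',y)}\,.
\]
By the symmetry of $F$ and $G$, the right hand side is unchanged when $(x,y,x',y')$ is replaced by $(y',x',y,x)$. Since $\mu(\iota\xi')=\mu(\xi')$, this proves \eqref{GDB}.

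\smallskip
\emph{(iii) implies (i).} Identity \eqref{GDB} passes to the powers of $\hat L$, and hence to the transition probabilities $\hat p_t$. Summing over the pairs $(\xi,\xi')$ modulo the diagonal shift, set
\[
Z_t(\lambda)=\sum\hat p_t(\xi,\xi')\,e^{\lambda(N(\xi')-N(\xi))}\,.
\]
The functions $N\circ p-N$, $N\circ\iota-N$ and $\log\mu-\Delta N$ are periodic, hence bounded. Since $\hat X$ extends $X$, the first of these bounds gives $Z_t(\lambda)\asymp e^{t\Lambda(\lambda)}$. The other two, together with \eqref{GDB}, give
\[
\hat p_t(\xi,\xi')\,e^{\lambda(N(\xi')-N(\xi))}\asymp\hat p_t(\iota\xi',\iota\xi)\,e^{-(\lambda+\Delta)(N(\iota\xi)-N(\iota\xi'))}\,,
\]
uniformly in $\xi,\xi'$. The map $(\xi,\xi')\mapsto(\iota\xi',\iota\xi)$ permutes the terms of the sum. Hence $Z_t(\lambda)\asymp Z_t(-\Delta-\lambda)$, which implies \eqref{GCL}. \qed

\appendix

\section{Proof of Lemma \ref{regular}}\label{app}

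In (M1) and (M2), let $V_j$ be the state at time $j$, with the position taken modulo $\bbZ^d$. The state space is compact. The operator $\cL_\lambda$ has a continuous kernel with respect to $m$, which is entire in $\lambda$ and strictly positive for real $\lambda$. In (M1) this follows from the formula for the tilted semigroup as a matrix exponential. In (M2) it follows from the positivity and the Gaussian upper bounds of the transition density. Thus $\cL_\lambda$ is compact on the space of continuous functions.

In (M3), a Markov partition reduces the problem to a subshift of finite type. Adding a bounded coboundary to $f$ then reduces it to a one--sided subshift \cite{Bo}. Let $V_j$ be the $j$--th iterate of the initial point. Then $\cL_\lambda$ is the Ruelle operator of the normalized potential plus $\lambda\cdot f$, acting on H\"older functions.

In all cases we use the following facts; see \cite{HH} and \cite[Chapters 2 and 4]{PP}.
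\begin{itemize}
\item[(a)] The map $\lambda\mapsto\cL_\lambda$ is analytic. For real $\lambda$, the number $e^{\Lambda(\lambda)}$ is a simple eigenvalue, with a strictly positive continuous eigenfunction. The rest of the spectrum lies in a disc of smaller radius.
\item[(b)] For real $\theta$ the spectral radius of $\cL_{i\theta}$ is at most $1$. It equals $1$ if and only if $e^{i\theta\cdot S_1}h(V_0)=\omega\,h(V_1)$ a.s., for a constant $\omega$ and a continuous function $h$, both of modulus one.
\end{itemize}

Fact (a) and analytic perturbation theory give (R1) and (R2). The Hessian of $\Lambda$ at $0$ is the limiting covariance, which is positive definite by assumption.

By (b), the frequencies $\theta$ with spectral radius $1$ form a subgroup of $\bbR^d$. For small $\theta\ne0$ the spectral radius is $|e^{\Lambda(i\theta)}|<1$. The subgroup is therefore discrete, and is contained in a lattice $H$ of full rank. At each $\theta\notin H$ some power of $\cL_{i\theta}$ has norm less than $1$, and this persists in a neighborhood of $\theta$. Compactness gives (R3). \qed

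\begin{thebibliography}{99}

\bibitem{BC} A.C. Barato, R. Chetrite; \emph{On the symmetry of current probability distributions in jump processes}. J. Phys. A {\bf 45}, 485002 (2012).

\bibitem{BCHM} A.C. Barato, R. Chetrite, H. Hinrichsen, D. Mukamel; \emph{A Gallavotti--Cohen--Evans--Morriss like symmetry for a class of Markov jump processes}. J. Stat. Phys. {\bf 146}, 294--313 (2012).

\bibitem{Ba} P. B\'artfai; \emph{Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation}. Studia Sci. Math. Hungar. {\bf 1}, 161--168 (1966).

\bibitem{Bo} R. Bowen; \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}. Lecture Notes in Math. {\bf 470}, Springer (1975).

\bibitem{CDKM} C. Cuny, J. Dedecker, A. Korepanov, F. Merlev\`ede; \emph{Rates in almost sure invariance principle for quickly mixing dynamical systems}. Stoch. Dyn. {\bf 20}, 2050002 (2020).

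\bibitem{DZ} A. Dembo, O. Zeitouni; \emph{Large deviations techniques and applications}. Second edition, Springer (1998).

\bibitem{DN} M. Denker, M. Nicol; \emph{Erd\H{o}s--R\'enyi laws for dynamical systems}. J. London Math. Soc. {\bf 87}, 497--508 (2013).

\bibitem{DF} P. Diaconis, J.A. Fill; \emph{Strong stationary times via a new form of duality}. Ann. Probab. {\bf 18}, 1483--1522 (1990).

\bibitem{ER} P. Erd\H{o}s, A. R\'enyi; \emph{On a new law of large numbers}. J. Analyse Math. {\bf 23}, 103--111 (1970).

\bibitem{FS1} A. Faggionato, V. Silvestri; \emph{Random walks on quasi one dimensional lattices: large deviations and fluctuation theorems}. arXiv:1401.2256.

\bibitem{FS2} A. Faggionato, V. Silvestri; \emph{Fluctuation theorems for discrete kinetic models of molecular motors}. arXiv:1701.01721.

\bibitem{GC} G. Gallavotti, E.G.D. Cohen; \emph{Dynamical ensembles in stationary states}. J. Stat. Phys. {\bf 80}, 931--970 (1995).

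\bibitem{Go} S. Gou\"ezel; \emph{Almost sure invariance principle for dynamical systems by spectral methods}. Ann. Probab. {\bf 38}, 1639--1671 (2010).

\bibitem{HLP} G.H. Hardy, J.E. Littlewood, G. P\'olya; \emph{Inequalities}. Second edition, Cambridge University Press (1952).

\bibitem{HH} H. Hennion, L. Herv\'e; \emph{Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi--compactness}. Lecture Notes in Math. {\bf 1766}, Springer (2001).

\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady; \emph{An approximation of partial sums of independent RV's, and the sample DF. I}. Z. Wahrsch. Verw. Gebiete {\bf 32}, 111--131 (1975).

\bibitem{Ku} J. Kurchan; \emph{Fluctuation theorem for stochastic dynamics}. J. Phys. A {\bf 31}, 3719--3729 (1998).

\bibitem{LM} D. Lacoste, K. Mallick; \emph{Fluctuation theorem for the flashing ratchet model of molecular motors}. Phys. Rev. E {\bf 80}, 021923 (2009).

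\bibitem{LLM} A.W.C. Lau, D. Lacoste, K. Mallick; \emph{Nonequilibrium fluctuations and mechanochemical couplings of a molecular motor}. Phys. Rev. Lett. {\bf 99}, 158102 (2007).

\bibitem{LS} J.L. Lebowitz, H. Spohn; \emph{A Gallavotti--Cohen--type symmetry in the large deviation functional for stochastic dynamics}. J. Stat. Phys. {\bf 95}, 333--365 (1999).

\bibitem{Ma} C. Maes; \emph{The fluctuation theorem as a Gibbs property}. J. Stat. Phys. {\bf 95}, 367--392 (1999).

\bibitem{MT1} B. Marcus, S. Tuncel; \emph{The weight--per--symbol polytope and scaffolds of invariants associated with Markov chains}. Ergodic Theory Dynam. Systems {\bf 11}, 129--180 (1991).

\bibitem{MT2} B. Marcus, S. Tuncel; \emph{Matrices of polynomials, positivity, and finite equivalence of Markov chains}. J. Amer. Math. Soc. {\bf 6}, 131--147 (1993).

\bibitem{MR} F. Merlev\`ede, E. Rio; \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}. Electron. J. Probab. {\bf 20}, no. 14 (2015).

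\bibitem{Pa} W. Parry; \emph{A finitary classification of topological Markov chains and sofic systems}. Bull. London Math. Soc. {\bf 9}, 86--92 (1977).

\bibitem{PP} W. Parry, M. Pollicott; \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}. Ast\'erisque {\bf 187--188} (1990).

\bibitem{PT} W. Parry, S. Tuncel; \emph{On the classification of Markov chains by finite equivalence}. Ergodic Theory Dynam. Systems {\bf 1}, 303--335 (1981).

\bibitem{RP} L.C.G. Rogers, J.W. Pitman; \emph{Markov functions}. Ann. Probab. {\bf 9}, 573--582 (1981).

\bibitem{St} V. Strassen; \emph{The existence of probability measures with given marginals}. Ann. Math. Statist. {\bf 36}, 423--439 (1965).

\bibitem{Vi} C. Villani; \emph{Optimal transport, old and new}. Springer (2009).

\end{thebibliography}

\end{document}
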